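\documentclass[a4paper,12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\R}{{\mathcal R}}
\newcommand{\Rt}{\widetilde{\mathcal R}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\dd}{\partial}
\newcommand{\ddd}{{\rm d}}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\kod}{\tfrac{k}{d}}
\newcommand{\qi}[1]{\langle #1\rangle}
\newcommand{\ges}{\geqslant}
\newcommand{\les}{\leqslant}
\newcommand{\va}{{\mathbf a}}
\newcommand{\vb}{{\mathbf b}}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}{-3.5ex plus -1ex minus -.2ex}{-2.3ex}{\normalfont\bfseries}}
\makeatother

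\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{icor}{Corollary}
\theoremstyle{definition}
\newtheorem{irem}{Remark}

\begin{document}
\title[A closed formula for Bernstein-Sato roots]{A closed formula for the Bernstein-Sato roots\\of projective hypersurfaces with weighted\\homogeneous isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a homogeneous polynomial of degree $d\ges3$ in $n\ges3$ variables whose projective hypersurface $Z$ is not a cone and has only weighted homogeneous isolated singularities. We determine the roots of the Bernstein-Sato polynomial of every such $f$. Up to sign, they are the local roots of $Z$ together with all $k/d$ for $k$ in an explicit interval of integers. There is exactly one exception: the root $2$ is missing for certain cubic threefolds of total Milnor number $10$. This extends a formula of M.~Saito from three variables to any number of variables, and removes its hypothesis that no linear vector field annihilates $f$. The main step is a strict inequality between the Hilbert functions of the two Koszul cohomology modules of $f$. It holds for arbitrary isolated singularities, and is deduced by linkage from the recently proved Eisenbud-Green-Harris conjecture.
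\end{abstract}
\maketitle

\part*{Introduction}
\noindent
Let $f\in R:=\C[x_1,\dots,x_n]$ be homogeneous of degree $d$, with $n,d\ges3$, and suppose that $Z:=\{f=0\}\subset\PP^{n-1}$ is not a cone. Write $J\subset R$ for the Jacobian ideal of $f$ and $\Si\subset Z$ for its zero set. Let $\R_f$ be the set of roots of $b_f(-s)$, where $b_f(s)$ is the Bernstein-Sato polynomial. It contains
$$\R_Z:=\textstyle\bigcup_{z\in\Si}\R_{h_z},$$
where $h_z$ is a local equation of $Z$ at $z$. We consider two conditions.
\begin{itemize}
\item[(IS)] The set $\Si$ is finite and nonempty.
\item[(WH)] Each $h_z$ is a weighted homogeneous polynomial with positive weights in suitable analytic coordinates.
\end{itemize}
When both hold, $\R_Z=\Rt_Z\cup\{1\}$, where $\Rt_Z$ is the set of spectral numbers of the $h_z$. This set is given by the weights, and is stable under $\al\mapsto n-1-\al$, see \cite[Section 7]{Sa2}. The problem is therefore to find $\R_f\setminus\R_Z$.

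Grade the polynomial differential forms $\Om^\bullet$ on $\C^n$ by $\deg x_i=\deg\ddd x_i=1$. With the convention $E(m)_k=E_{m+k}$, put
$$M:=H^n(\Om^\bullet,\ddd f\wedge),\qquad N:=H^{n-1}(\Om^\bullet,\ddd f\wedge)(-d).$$
Let $M':=H^0_\mm M$ and $M'':=M/M'$, where $\mm=(x_1,\dots,x_n)$. Thus $M=(R/J)(-n)$ and $M''=(R/J^{\rm sat})(-n)$, with $J^{\rm sat}$ the saturation of $J$. We denote the dimensions of $M_k,M'_k,M''_k,N_k$ by $\mu_k,\mu'_k,\mu''_k,\nu_k$, and set
$$\de_k:=\mu_k-\nu_{k+d},\qquad\de''_k:=\mu''_k-\nu_{k+d}.$$
Under (IS), $\mu_k$ equals the total Tjurina number $\tau_Z$ for $k\gg0$. The exterior derivative induces a map $\ddd^{(1)}:N_{k+d}\to M_k$, whose cokernel is written $M^{(2)}_k$. Saito's theorem on the $E_2$-degeneration of the pole order spectral sequence has the following consequence.

\begin{ithm}[{\cite[Theorem 2]{Sa1}, \cite[Theorems 1 and 2]{Sa2}}]\label{T1}
Assume {\rm(IS)} and {\rm(WH)}. Let $P$ be the pole order filtration on the cohomology of the Milnor fiber $F_f$. Then
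$$M^{(2)}_k\cong\Gr_P^pH^{n-1}(F_f,\C)_\lambda\qquad\bigl(p=\lfloor n-\kod\rfloor,\ \lambda=e^{-2\pi ik/d}\bigr),$$
and $\kod\in\R_f$ whenever this space is nonzero.
\end{ithm}

A vector field $\xi=\sum c_{ij}x_i\dd_{x_j}$ with $c_{ij}\in\C$ is called {\it linear}. Its rank and trace are those of the matrix $(c_{ij})$. The linear vector fields annihilating $f$ form a space of dimension $\nu_{d+n}$. Set
$$k'':=\max\bigl((n-1)d-n,\ k'_{\max}\bigr),\qquad k'_{\max}:=\sup\{k\mid\mu'_k\ne0\}.$$
Equivalently, $k''=nd-n-\min(d,p_f)$, where $p_f\les\infty$ is the lowest degree in which $J^{\rm sat}$ differs from $J$. For $n=3$ and $\nu_{d+3}=0$, Saito \cite[Theorem 4 and Corollary 4]{Sa2} deduces from Theorem~\ref{T1} that
\begin{equation}\label{1}
\R_f=\tfrac1d\bigl(\Z\cap[n,k'']\bigr)\cup\R_Z.
\end{equation}
Also for $n=3$, Bath \cite{Ba} proves this for line arrangements by another method, and obtains a partial symmetry of $\R_f$ in general.

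For $n\ges4$, formula \eqref{1} was known for ordinary double points, and under numerical restrictions on the singularities, such as an upper bound on $\tau_Z$. See Jung and Saito \cite[Theorem 1 and Remark 3.5]{JS}, where these results are traced to an earlier version of \cite{Sa2}. It was also known that $\tfrac nd\in\R_f$ if all linear vector fields annihilating $f$ have trace zero, see \cite[Theorem 1]{Sa3} and \cite{BV}.

We determine $\R_f$ with no hypothesis beyond (IS) and (WH). The answer depends on the following condition.
\begin{itemize}
\item[(VF)] Some linear vector field $\xi$ annihilates $f$ and is nonzero at every singular point of $f^{-1}(0)\setminus\{0\}$.
\end{itemize}

\begin{ithm}\label{T2}
Assume {\rm(IS)} and {\rm(WH)}.

\smallskip\noindent
{\rm(i)} Suppose that {\rm(VF)} fails, as it does when $\nu_{d+n}=0$. Then \eqref{1} holds, unless
\begin{equation}\label{2}
(n,d,\tau_Z)=(5,3,10),\qquad\nu_{d+n}=0,\qquad2\notin\R_Z.
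\end{equation}
In the case \eqref{2} we have $\R_f=\{\tfrac53,\tfrac73\}\cup\R_Z$.

\smallskip\noindent
{\rm(ii)} Suppose that {\rm(VF)} holds with $\xi$ of rank $r$. If $r$ is odd, then $\R_f=\R_Z$. If $r$ is even, then
\begin{equation}\label{3}
\R_f=\tfrac1d\bigl(\Z\cap[k_0,nd-k_0]\bigr)\cup\R_Z\qquad\text{with}\quad k_0:=n+\tfrac r2(d-2).
\end{equation}
\end{ithm}

The case \eqref{2} does occur (Section~\ref{S10}), so the literal extension of Saito's formula to all $n$ is false. Condition (WH) cannot be dropped (Section~\ref{S12}). Theorem~\ref{T2} includes the extremely degenerated polynomials, whose roots were left undetermined in \cite[Remark 8.6]{Sa2}.

The main step is the following inequality. Its case $n=3$, $k<d$ is \cite[Theorem 4]{Sa2}. We do not need (WH) here.

\begin{ithm}\label{T3}
Assume {\rm(IS)} and $\nu_{d+n}=0$. Then
$$\mu_k>\nu_{k+d}\qquad\text{for all}\quad k\in\Z\cap[n,(n-1)d-n],$$
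except possibly for $(n,d,k)=(3,4,4)$, $(3,5,5)$, $(5,3,6)$. In the last case the inequality fails if and only if $\tau_Z=10$, and then $\sum_k\de_kt^k=t^5+t^7$.
\end{ithm}

The inequality holds also when $\kod\in\R_Z$. This gives information on the pole order spectrum that cannot be read from $\R_f$.

\begin{icor}\label{C1}
Assume {\rm(IS)}, {\rm(WH)}, $\nu_{d+n}=0$, and $(n,d)\ne(3,4),(3,5),(5,3)$. Then the space $\Gr_P^pH^{n-1}(F_f,\C)_\lambda$ of Theorem~$\ref{T1}$ is nonzero for every integer $k\in[n,k'']$.
\end{icor}

To prove Theorem~\ref{T3}, we express the $\de_k$ through the $h$-vector $(g_i)$ of the scheme linked to the singular scheme by $n-1$ general partial derivatives. The condition $\nu_{d+n}=0$ says that $g_1$ is maximal. Duality turns this into a lower bound in high degrees, and the Eisenbud-Green-Harris theorem carries that bound down to all intermediate degrees. When $\nu_{d+n}\ne0$, we compute the $\de_k$ instead from the double complex given by $\ddd f\wedge$ and contraction with $\xi$.

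\begin{irem}\label{R1}
The Eisenbud-Green-Harris conjecture \cite{EGH} is proved in characteristic zero in the recent preprints \cite{OA1}, \cite{OA2}. We quote the case we need as Theorem~\ref{T4.1}, without reproving it. It is used only when $n\ges4$ and $\nu_{d+n}=0$. The case $\nu_{d+n}\ne0$ of Theorem~\ref{T2} and the example in Section~\ref{S10} do not depend on it.
\end{irem}

Part~\ref{Pa1} treats the Koszul cohomology and reduces the problem to the sign of $\de_k$. Theorem~\ref{T3} is proved in Part~\ref{Pa2}. Part~\ref{Pa3} deals with annihilating vector fields and completes the proof of Theorem~\ref{T2}. Examples are given in Part~\ref{Pa4}.

\numberwithin{equation}{section}

\part{Preliminaries}\label{Pa1}
\noindent
This part relates the numbers $\de_k$ to a linked ideal and to $\R_f$. Throughout the paper we write
$$n':=n-1,\qquad\qi{p}:=1+t+\dots+t^{p-1},\qquad\qi0:=0.$$

\section{Koszul cohomology and linkage}\label{S1}
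For later use we allow here any $n\ges1$ and any forms $F_1,\dots,F_n\in R_{d-1}$ generating an ideal $J$ with $\dim R/J\les1$. Define $M$, $N$, $\mu_k$, $\nu_k$, etc.\ as above, with $\ddd f$ replaced by $\sum F_i\,\ddd x_i$. Let $\tau$ be the value of $\mu_k$ for $k\gg0$.

After replacing the $F_i$ by general linear combinations, $F_1,\dots,F_{n'}$ is a regular sequence. Set
$$A:=R/(F_1,\dots,F_{n'}),\qquad I:=(0:_AF_n),\qquad G:=A/I,\qquad e:=n'(d-2).$$
The ring $A$ is Gorenstein of dimension one, with Hilbert series $\qi{d-1}^{n'}/(1-t)$ and canonical module $A(e-1)$. Up to shifts, the Koszul complex is quasi-isomorphic to $F_n:A\to A$. Hence it has cohomology only in degrees $n-1$ and $n$, and
\begin{equation}\label{1.1}
M_{n+m}=(A/F_nA)_m,\qquad N_{n+m+d}=I_{m+1}.
\end{equation}
In particular,
\begin{equation}\label{1.2}
H^0_\mm N=0,\qquad\textstyle\sum_k(\mu_k-\nu_k)t^k=t^n\qi{d-1}^n.
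\end{equation}

Let $y$ be a linear form that is a nonzerodivisor on $A$. It is one on $G$ too, since $G(1-d)\cong F_nA\subset A$. Put
$$g_i:=\dim(G/yG)_i,\qquad g(t):=\textstyle\sum_ig_it^i,$$
so that $\dim G_m=\sum_{i\les m}g_i$.

The next lemma is standard linkage theory. Compare \cite{Di}, \cite{DP}, and \cite[Corollaries 1 and 2]{DS}.

\begin{lem}\label{L1.1}
For all $k,m\in\Z$ we have
\begin{gather}
\nu_{k+d}+\mu''_{n'd-k}=\tau,\label{1.3}\\
\textstyle\mu'_{n+m}=\sum_{i\ges e-m}g_i-\sum_{i\les m-d+1}g_i.\label{1.4}
\end{gather}
Moreover
\begin{equation}\label{1.5}
\Delta(t):=\textstyle\sum_k\de_kt^{k-n'}=\qi d\,g(t)-\qi{d-1}^{n'}.
\end{equation}
\end{lem}

\begin{proof}
We have $I={\rm Hom}_A(A/F_nA,A)$. By local duality, $I_j$ is dual to $H^1_\mm(A/F_nA)_{e-1-j}$, which has dimension $\tau-\mu''_{n+e-1-j}$. Taking $j=k-n+1$ gives \eqref{1.3}. We now have
\begin{align*}
\mu_{n+m}&=\dim A_m-\dim G_{m-d+1},\\
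\nu_{n+m+d}&=\dim A_{m+1}-\dim G_{m+1},\\
\mu''_{n+m}&=\tau-\dim A_{e-1-m}+\dim G_{e-1-m}.
\end{align*}
The first line minus the second is \eqref{1.5}. The first minus the third is \eqref{1.4}, because
$$\dim A_m+\dim A_{e-1-m}=(d-1)^{n'}=\tau+g(1).$$
Here the first equality expresses the symmetry of $\qi{d-1}^{n'}$, and the second follows from the first line for $m\gg0$.
\end{proof}

From \eqref{1.3} and \eqref{1.4} one recovers the symmetries of \cite{DS}:
\begin{equation}\label{1.6}
\de''_k=\de''_{n'd-k},\qquad\mu'_k=\mu'_{nd-k}.
\end{equation}
Suppose $\tau>0$. Then $R/J^{\rm sat}$ is a standard graded Cohen-Macaulay ring of dimension one. Passing to an Artinian reduction, we see that $\mu''_k$ is nondecreasing, and that
\begin{equation}\label{1.7}
\mu''_k>0\quad\text{and}\quad\bigl(\mu''_{k-1}=\mu''_k\Rightarrow\mu''_k=\tau\bigr)\qquad\text{for }k\ges n.
\end{equation}

We return to the partial derivatives of $f$, assuming (IS). They are linearly independent because $Z$ is not a cone. So $I_0=0$ and $g_0=1$. Set
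$$\sigma:=e-d+1=(n'-1)(d-2)-1\ges0.$$
For $m=d-1$, \eqref{1.4} gives $\sum_{i\ges\sigma}g_i\ges1$. Since $G/yG$ is standard graded, it follows that
\begin{equation}\label{1.8}
g_i\ges1\qquad(0\les i\les\sigma).
\end{equation}
This settles the values of $k$ outside the range of Theorem~\ref{T3}; compare \cite[Lemma 3.4]{JS}.

\begin{lem}\label{L1.2}
Assume {\rm(IS)} and $k\notin[n,n'd-n]$. Then $\de_k>0$ if and only if $n'd-n<k\les k'_{\max}$.
\end{lem}

\begin{proof}
For $k<n$ we have $\mu_k=\nu_{k+d}=0$ by \eqref{1.1}. For $k>n'd-n$, \eqref{1.6} then gives $\de''_k=0$, so that
$$\de_k=\mu'_k=\mu'_{n+m}\qquad\text{with}\quad m=nd-n-k\les d-1.$$
By \eqref{1.4} we have $\mu'_{n+m}-\mu'_{n+m-1}=g_{e-m}-g_{m-d+1}$. This is nonnegative for $m\les d-1$ by \eqref{1.8}. Thus $\de_k=\mu'_k$ is nonincreasing for $k>n'd-n$.
\end{proof}

\section{The first differential}\label{S2}
Part (i) of the next lemma is due to Dimca and Saito, see \cite[Theorem 5.3]{DS} and \cite[(9) and Section 24]{Sa2}. We include the computation because it also gives (ii).

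\begin{lem}\label{L2.1}
Assume {\rm(IS)} and {\rm(WH)}.

\noindent{\rm(i)} If $\kod\notin\Rt_Z$, the map $N_{k+d}\to M''_k$ induced by $\ddd^{(1)}$ is injective.

\noindent{\rm(ii)} A linear vector field that annihilates $f$ and vanishes at a singular point of $f^{-1}(0)\setminus\{0\}$ has trace zero.
\end{lem}

\begin{proof}
Contraction with $\om:=\ddd x_1\wedge\dots\wedge\ddd x_n$ identifies vector fields with $(n-1)$-forms. An element of $N_{k+d}$ is then represented by a field $\theta$ with coefficients in $R_{k-n+1}$ and $\theta(f)=0$. Its image under $\ddd^{(1)}$ is the class of $(\dv\theta)\,\om$.

Choose coordinates so that $x_n\ne0$ on $\Si$, and let $E=\sum x_i\dd_{x_i}$. Let $h$, $u$, $\theta'$ be the restrictions to $\{x_n=1\}$ of $f$, $\theta(x_n)$, and $\theta-\theta(x_n)x_n^{-1}E$. Then
\begin{equation}\label{2.1}
\theta'(h)+d\cdot uh=0,\qquad(\dv\theta)|_{x_n=1}=\dv\theta'+ku.
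\end{equation}

Fix $z\in\Si$ and work with analytic germs at $z$. Let $v$ be the Euler field of the weights, so that $v(h)=h$. Its Lie derivative $L_v$ acts on
$$\Xi_z:=\Om_z^{n'}/\ddd h\wedge\Om_z^{n'-1}.$$
The eigenvalues are the spectral numbers of $h$ at $z$, and $L_v$ preserves $\mm_z\Xi_z$, where $\mm_z\subset\OO_z$ is the maximal ideal. The field $\theta'+d\cdot uv$ annihilates $h$, and the partial derivatives of $h$ form a regular sequence. So the contraction of this field with $\om':=\ddd x_1\wedge\dots\wedge\ddd x_{n'}$ has the form $\ddd h\wedge\zeta$, and the exterior derivative of that form vanishes in $\Xi_z$. Together with \eqref{2.1}, this gives
\begin{equation}\label{2.2}
[(\dv\theta)\,\om']=(k-d\cdot L_v)[u\,\om']\qquad\text{in }\Xi_z.
\end{equation}

For (i), suppose $\dv\theta\in J^{\rm sat}$. The left side of \eqref{2.2} vanishes, since $h\in(\dd h)$ at $z$. As $k-d\cdot L_v$ is invertible, we get $u\in(\dd h)$ at $z$. The Koszul complex of $f$ localizes at $z$ to that of $\dd_{x_1}h,\dots,\dd_{x_{n'}}h,h$. The first homology of the latter embeds in $\OO_z/(\dd h)$ by taking the coefficient of $h$ in a relation, which is $d\cdot u$ for $\theta$. Thus the class of $\theta$ vanishes at every point of $\Si$, and so lies in $H^0_\mm N=0$.

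For (ii), apply \eqref{2.2} with $k=n$ at a point $z$ over which $\theta$ vanishes. Then $u(z)=0$, so the right side lies in $\mm_z\Xi_z$. The left side is the trace times the generator $[\om']$ of $\Xi_z\ne0$. Hence the trace is zero.
\end{proof}

\section{Roots supported at the origin}\label{S3}
The converse of the last assertion of Theorem~\ref{T1} is proved in \cite{Sa1}, \cite{Sa2} when $\kod\notin\R_Z+\Z_{\les0}$. We need it for all $\kod\notin\R_Z$. The argument below integrates $D[s]f^s$ over $\C^n$, an idea used by Walther \cite{Wa}.

\begin{lem}\label{L3.1}
Assume {\rm(IS)} and {\rm(WH)}. Then
$$\R_f=\{\kod\mid k\in\Z,\ \de_k>0\}\cup\R_Z.$$
\end{lem}

\begin{proof}
The inclusion $\supset$ follows from Theorem~\ref{T1}, since $\dim M^{(2)}_k\ges\de_k$.

Let $\al\in\R_f\setminus\R_Z$, and let $D$ be the Weyl algebra. Denote by $\M\ne0$ the direct summand of $D[s]f^s/D[s]f^{s+1}$ on which $s+\al$ is nilpotent, and by $w\in\M$ the image of $f^s$. Since $Ef^s=ds\,f^s$, we have $\M=Dw$. Since $\al\notin\R_Z$, the module $\M$ is supported at the origin. By Kashiwara's equivalence it is a direct sum of copies of $D/D\mm$, so
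$$Q:=\M/\textstyle\sum_i\dd_{x_i}\M\ne0.$$
The map $\pi:R\to Q$, $a\mapsto[aw]$, is surjective because $D=R+\sum_i\dd_{x_i}D$.

For $a\in R_m$, and for $\theta=\sum\theta_i\dd_{x_i}$ with $\theta(f)=0$, we have
\begin{gather*}
\textstyle\sum_i\dd_{x_i}(x_iaf^s)=(m+n+ds)\,af^s,\qquad\sum_i\dd_{x_i}(\theta_if^s)=(\dv\theta)f^s,\\
\dd_{x_i}f^{s+1}=(s+1)(\dd_{x_i}f)f^s.
\end{gather*}
The first identity shows that $\pi(R_m)=0$ unless $m+n=d\al$. So $k:=d\al$ is an integer, and $\pi(R_{k-n})=Q$. The second gives $\pi(\dv\theta)=0$. The third gives $\pi(J)=0$, since $\al\ne1$. Hence $M^{(2)}_k$ surjects onto $Q$. By Lemma~\ref{L2.1}(i) we conclude that $\de_k=\dim M^{(2)}_k>0$.
\end{proof}

\part{Polynomials without linear annihilating vector fields}\label{Pa2}
\noindent
This part bounds $g(t)$ from below and deduces Theorem~\ref{T3}.

\section{The Eisenbud-Green-Harris theorem}\label{S4}
Let $c\ges1$. The degree of a vector in $\{0,\dots,c\}^{n'}$ is the sum of its entries. We write $\va\les\vb$ for the componentwise order. Among vectors of the same degree, $\va$ {\it precedes} $\vb$ if it has the smaller entry at the first place where they differ.

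\begin{thm}[\cite{OA1}, \cite{OA2}, \cite{CL}]\label{T4.1}
Let $B$ be the quotient of a polynomial ring in $n'$ variables over $\C$ by a homogeneous ideal containing a regular sequence of $n'$ forms of degree $c+1$. Then there is a set $S\subset\{0,\dots,c\}^{n'}$ such that

\noindent{\rm(a)} $\va\les\vb$ and $\vb\in S$ imply $\va\in S$;

\noindent{\rm(b)} for each $i$, the degree $i$ part $S_i$ consists of the first $\dim B_i$ vectors of degree $i$.
\end{thm}

Indeed, by \cite{OA1}, \cite{OA2} the ideal has the Hilbert function of a monomial ideal containing the $(c+1)$-st powers of the variables. By the Clements-Lindstr\"om theorem \cite{CL}, that ideal can be taken to be the sum of these powers and a lexicographic ideal. Then $S$ is the set of exponents of the monomials outside it.

\section{A lower bound for the linked ring}\label{S5}
Assume (IS) and $\nu_{d+n}=0$. Put $c:=d-2$, so that $\sigma=(n'-1)c-1$. By \eqref{1.1} we have $I_1=0$, hence $\dim G_1=n$. Using also \eqref{1.4} for $m=d$, we get
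\begin{equation}\label{5.1}
g_1=n',\qquad\textstyle\sum_{i\ges\sigma-1}g_i\ges n'+1.
\end{equation}
We write $\succeq$ for coefficientwise inequality of polynomials.

\begin{prop}\label{P5.1}
If $c\ges2$ and $n'\ges3$, then
$$g(t)\succeq t+\qi c\qi{c+1}^{n'-2}+t^c\qi{c-1}\qi{c+1}^{n'-3}.$$
If $c=1$ and $n'\ges5$, then
$$g(t)\succeq t+\qi2^{n'-2}+t\qi2^{n'-4}+t^2\qi2^{n'-5}.$$
\end{prop}

\begin{proof}
The ring $G/yG$ is a quotient of the complete intersection $A/yA$. Take $S$ as in Theorem~\ref{T4.1}, so that $|S_i|=g_i$. Since $g_1=n'$, we have $(1,0,\dots,0)\in S$. The first two vectors of degree $\sigma$ are
$$\va:=(0,c-1,c,\dots,c),\qquad\va':=(0,c,c-1,c,\dots,c),$$
and $\va\in S$ by \eqref{1.8}. We claim that $S$ also contains the following vectors of degree $\sigma-1$:
\begin{align*}
&\vb:=(0,c,c-2,c,\dots,c)&&\text{if }c\ges2,\\
&\vb:=(0,1,0,0,1,\dots,1),\quad\vb':=(0,1,0,1,0,1,\dots,1)&&\text{if }c=1.
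\end{align*}

Suppose first that $\sum_{i\ges\sigma}g_i\ges2$. Then either $g_\sigma\ges2$, or $S$ contains the first vector $(0,c,\dots,c)$ of degree $\sigma+1$. In both cases $\va'\in S$. The claim follows, since the listed vectors are $\les\va'$.

Otherwise \eqref{5.1} gives $g_{\sigma-1}\ges n'$. The vectors of degree $\sigma-1$ preceding $\vb$ are those with first entry $0$ and second entry less than $c$. If $c\ges2$, there is one with second entry $c-2$ and there are $n'-2$ with second entry $c-1$. So $\vb$ is in position $n'$. If $c=1$, only the latter $n'-2$ occur, and $\vb,\vb'$ are in positions $n'-1$ and $n'$. This proves the claim.

We now count disjoint subsets of $S$. The vector $(1,0,\dots,0)$ contributes $t$, and the vectors $\les\va$ contribute $\qi c\qi{c+1}^{n'-2}$. The vectors $\les\vb$ with second entry $c$ give the third term of each bound. For $c=1$, the vectors $\les\vb'$ whose second and fourth entries are $1$ give the last term.
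\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S6}
Put $j=k-n'$. By \eqref{1.5}, we have to examine the coefficient of $t^j$ in
$$\Delta(t)=\qi{c+2}\,g(t)-\qi{c+1}^{n'}\qquad\text{for}\quad1\les j\les n'c-1.$$
We use the identity
\begin{equation}\label{6.1}
\qi{c+2}\qi c=\qi{c+1}^2-t^c.
\end{equation}

\smallskip\noindent
{\it Case $c\ges2$, $n'\ges3$.} Proposition~\ref{P5.1} and \eqref{6.1} give
$$\Delta(t)\succeq t\qi{c+2}+t^c\,q(t)\qi{c+1}^{n'-3},$$
where
$$q(t):=\qi{c+2}\qi{c-1}-\qi{c+1}=t^{c+1}+t\qi{c+2}\qi{c-2}.$$
The coefficients of $q(t)$ are nonnegative, and they are positive in degrees $3,\dots,2c-1$. So the second summand of the bound is positive in degrees $c+3,\dots,n'c-1$. The first summand is positive in degrees $1,\dots,c+2$.

\smallskip\noindent
{\it Case $c=1$, $n'\ges5$.} Here \eqref{6.1} reads $\qi3=\qi2^2-t$, so
$$\qi3\bigl(\qi2^{n'-2}+t\qi2^{n'-4}\bigr)=\qi2^{n'}-t^2\qi2^{n'-4}.$$
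Proposition~\ref{P5.1} then gives
$$\Delta(t)\succeq t\qi3+t^2\bigl(\qi3-\qi2\bigr)\qi2^{n'-5}=t+t^2+t^3+t^4\qi2^{n'-5}.$$
This is positive in degrees $1,\dots,n'-1$.

\smallskip\noindent
{\it Case $c\ges2$, $n'=2$.} Now $\sigma=c-1$. By \eqref{1.8} we can write $g(t)=\qi c+\sum_ig'_it^i$ with $g'_i\ges0$. By \eqref{6.1},
$$\Delta(t)=\qi{c+2}\textstyle\sum_ig'_it^i-t^c.$$
From \eqref{5.1} we get $g'_1=1$, and $g'_i>0$ for some $i\ges c-2$. We may take $i\les c$, since $g_i>0$ with $i>c$ forces $g'_c=g_c>0$. Hence the product above is positive in degrees $1,\dots,2c-1$. If $c\ges4$, then $i>1$, so its coefficient of $t^c$ is at least $2$. The only cases left are $j=c\in\{2,3\}$, that is, $k=d\in\{4,5\}$.

\smallskip\noindent
{\it Case $c=1$, $n'\les4$.} The coefficient of $t$ is $g_0+g_1-n'=1$. For $n'=3$, that of $t^2$ is $1+g_2$. For $n'=4$, those of $t^2$ and $t^3$ are $g_2-1$ and $g_2+g_3$, and $g_2\ges1$ by \eqref{1.8}. So the only failure is $n'=4$, $j=2$, $g_2=1$.

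In that case $g_3=0$ by Theorem~\ref{T4.1}, because a vector of degree $3$ in $\{0,1\}^4$ lies above three vectors of degree $2$. Thus $g(t)=1+4t+t^2$ and $\tau_Z=2^4-g(1)=10$. Conversely, $\tau_Z=10$ gives $g(1)=6$, which forces this $g(t)$ by \eqref{1.8} and \eqref{5.1}. Then $\Delta(t)=t+t^3$. Theorem~\ref{T3} is proved.\qed

\part{Annihilating vector fields and the main theorem}\label{Pa3}
\noindent
This part computes the $\de_k$ in the presence of a linear annihilating vector field, and then proves Theorem~\ref{T2}.

\section{Restriction to the zero locus}\label{S7}
Assume (IS). Let $\xi$ be a linear vector field of rank $r\ges1$ with $\xi(f)=0$, and put $\bar n:=n-r$. Choose coordinates with $\xi(x_i)=0$ for $i\les\bar n$. The linear forms $\ell_i:=\xi(x_i)$ for $i>\bar n$ are then independent. So
$$\bar R:=R/(\ell_{\bar n+1},\dots,\ell_n)$$
is a polynomial ring in $\bar n$ variables. It is the coordinate ring of the zero locus of $\xi$.

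Since the $\ell_i$ form a regular sequence, the relation $\sum_{i>\bar n}\ell_i\,\dd_{x_i}f=0$ shows that $\dd_{x_i}f$ maps to zero in $\bar R$ for $i>\bar n$. Hence $\bar J:=J\bar R$ is generated by the images $\bar F_i$ of $\dd_{x_i}f$ for $i\les\bar n$. As $\dim\bar R/\bar J\les1$, Section~\ref{S1} applies to $\bar F_1,\dots,\bar F_{\bar n}$. We mark the resulting objects with a bar. If $\bar n=0$, we take $\bar M=\C$ in degree $0$ and $\bar N=0$. By construction, $\bar\tau=0$ if and only if $\xi$ is as in (VF).

The contraction $\iota_\xi$ preserves degrees, and it anticommutes with $\ddd f\wedge$ because $\xi(f)=0$. Define graded $R$-modules $K,K'$ by the exact sequence
\begin{equation}\label{7.1}
0\to K\to M\xrightarrow{\ \iota_\xi\ }N(d)\to K'\to0.
\end{equation}
Then $\de_k=\dim K_k-\dim K'_k$. A double complex of the kind used below appears in G\'omez-Mont's work on indices of vector fields \cite{GM}.

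\begin{prop}\label{P7.1}
Put $\rho:=\lfloor r/2\rfloor$. There are isomorphisms of graded $R$-modules
\begin{align*}
K&\cong\bar M(-\rho d),&K'&\cong\bar N(d-\rho d)&&\text{if $r$ is even},\\
K&\cong\bar N(-\rho d),&K'&\cong\bar M(-\rho d)&&\text{if $r$ is odd}.
\end{align*}
\end{prop}

\begin{proof}
Consider the double complex $C^{p,q}:=\Om^{q-p}(qd)$ for $p,q\in\Z$, in which $\iota_\xi$ raises $p$ and $\ddd f\wedge$ raises $q$. Both maps are $R$-linear of degree zero. Each total degree contains only finitely many nonzero terms, so both spectral sequences converge. We call $q-p$ the form degree.

Take first the cohomology of $\ddd f\wedge$. Apart from the twist by $qd$, the $E_2$-term is $K$ in form degree $n$, it is $K'$ in form degree $n-1$, and it vanishes elsewhere.

Now take first the cohomology of $\iota_\xi$. The complex $(\Om^\bullet,\iota_\xi)$ is the Koszul complex of the $\ell_i$ tensored with the exterior algebra $\Lambda^\bullet$ on $\ddd x_1,\dots,\ddd x_{\bar n}$. So the algebra map $\Om^\bullet\to\bar R\otimes\Lambda^\bullet$ that kills $\ell_i$ and $\ddd x_i$ for $i>\bar n$ is a quasi-isomorphism, the target having zero differential. It sends $\ddd f$ to $\sum_{i\les\bar n}\bar F_i\,\ddd x_i$. Hence this $E_2$-term is $\bar M$ in form degree $\bar n$, it is $\bar N(d)$ in form degree $\bar n-1$, and it vanishes elsewhere.

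In either spectral sequence, the $i$-th differential changes the form degree by $\pm(2i-1)$. So both degenerate at $E_2$. The total degree $l=p+q$ has the parity of the form degree $j=q-p$. Therefore just one term contributes to each total degree, and its twist is $qd=\tfrac12(l+j)d$. Consequently, the term of form degree $j$ in the first spectral sequence is isomorphic to the term of form degree $\bar\jmath\equiv j\pmod2$ in the second, twisted by $-\tfrac12(j-\bar\jmath)d$. These are the four isomorphisms.
\end{proof}

For $r$ odd, \eqref{1.2} for the $\bar F_i$ now gives
\begin{equation}\label{7.2}
\textstyle\sum_k\de_kt^k=-\,t^{\rho d+\bar n}\qi{d-1}^{\bar n}.
\end{equation}
For $r$ even and $\bar\tau=0$, the $\bar F_i$ form a regular sequence. Then $\bar N=0$, and
\begin{equation}\label{7.3}
\textstyle\sum_k\de_kt^k=t^{\rho d+\bar n}\qi{d-1}^{\bar n}.
\end{equation}

\section{Vector fields vanishing at a singular point}\label{S8}
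We keep the notation of Section~\ref{S7} and turn to the case $\bar\tau>0$.

\begin{prop}\label{P8.1}
Assume {\rm(IS)}, {\rm(WH)} and $\bar\tau>0$. If $n\les k\les n'd-n$ and $\kod\notin\Rt_Z$, then $\de''_k>0$.
\end{prop}

\begin{proof}
By \eqref{1.6} and the symmetry of $\Rt_Z$, we may assume $k\les n'd/2$.

Since $H^0_\mm N=0$, we have $M'\subset K$, and so $M'=H^0_\mm K$. Put $K'':=K/M'$. Then $\iota_\xi$ induces a map $M''_k\to N_{k+d}$ with kernel $K''_k$ and cokernel $K'_k$. Let $L$ be the composition
$$M''_k\xrightarrow{\ \iota_\xi\ }N_{k+d}\xrightarrow{\ \ddd^{(1)}}M''_k.$$
By Lemma~\ref{L2.1}(i), its kernel is $K''_k$. By Lemma~\ref{L2.1}(ii), the trace of $\xi$ is zero, so $L[a\,\om]=[\xi(a)\,\om]$. Now $\xi(a)$ lies in the ideal of the $\ell_i$. Hence the cokernel of $L$ surjects onto $(\bar R/\bar J^{\rm sat})_{k-n}=\bar M''_{k-r}$. The kernel and cokernel of $L$ have the same dimension, and $k-r\ges\bar n$. So \eqref{1.7} gives
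\begin{equation}\label{8.1}
\dim K''_k\ges\bar\mu''_{k-r}>0.
\end{equation}
Set $\bar k:=k-\rho d$.

Suppose that $r$ is odd. By \eqref{8.1} and Proposition~\ref{P7.1} we have $\bar\nu_{\bar k}>0$. Then $\bar\mu_{\bar k}>0$ by \eqref{1.2}, so $\bar k\ges\bar n$. On the other hand, $k\les n'd/2$ gives $\bar k\les\bar nd/2\les\bar n(d-1)$. Hence $\de_k<0$ by \eqref{7.2}. This contradicts Lemma~\ref{L2.1}(i).

So $r$ is even, and $\dim K''_k=\bar\mu''_{\bar k}$ by Proposition~\ref{P7.1}. We have $\bar k<k-r$ since $d\ges3$. As $\bar\mu''$ is nondecreasing, \eqref{8.1} and \eqref{1.7} force $\bar\mu''_{\bar k}=\bar\tau$. Moreover, $k\les n'd/2$ means that $\bar k\les(\bar n-1)d-\bar k$. Therefore $\bar\mu''_{(\bar n-1)d-\bar k}=\bar\tau$ as well, and \eqref{1.3} gives $\dim K'_k=\bar\nu_{\bar k+d}=0$. We conclude that $\de''_k=\dim K''_k=\bar\tau>0$.
\end{proof}

\section{Proof of Theorem~\ref{T2} and Corollary~\ref{C1}}\label{S9}
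By Lemma~\ref{L3.1}, it suffices to find the integers $k$ with $\kod\notin\R_Z$ and $\de_k>0$.

In case (ii) we have $\bar\tau=0$. If $r$ is odd, no $\de_k$ is positive, by \eqref{7.2}. If $r$ is even, \eqref{7.3} shows that $\de_k>0$ exactly for
$$\tfrac r2d+(n-r)\les k\les\tfrac r2d+(n-r)(d-1).$$
These endpoints are $k_0$ and $nd-k_0$, which proves \eqref{3}.

In case (i), Lemma~\ref{L1.2} handles all $k\notin[n,n'd-n]$. Let $k\in[n,n'd-n]$ with $\kod\notin\R_Z$. If $\nu_{d+n}\ne0$, take any nonzero linear $\xi$ annihilating $f$. Since (VF) fails, we have $\bar\tau>0$, and Proposition~\ref{P8.1} gives $\de_k\ges\de''_k>0$. If $\nu_{d+n}=0$, we apply Theorem~\ref{T3}. Its two exceptions with $n=3$ do not arise, because there $\kod=1\in\R_Z$. The third arises precisely under \eqref{2}, and then $\de_k>0$ exactly for $k=5,7$. This proves Theorem~\ref{T2}.

Under the hypotheses of Corollary~\ref{C1}, Theorem~\ref{T3} and Lemma~\ref{L1.2} give $\dim M^{(2)}_k\ges\de_k>0$ for all $k\in[n,k'']$. The corollary then follows from Theorem~\ref{T1}.\qed

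\part{Examples}\label{Pa4}
\noindent
The examples below realize the exception \eqref{2}, illustrate Theorem~\ref{T2}(ii), and show that (WH) is needed.

\section{Example I}\label{S10}
Cubic threefolds with five $A_2$ points are known, see for instance \cite{CMTZ}. We check directly that one of them satisfies \eqref{2}. Let $\varepsilon$ be a primitive cube root of unity, and put
$$f=\sum_{i\in\Z/5}\bigl(x_ix_{i+1}x_{i+2}+\varepsilon\,x_ix_{i+1}x_{i+3}\bigr).$$
All ten squarefree cubic monomials occur in $f$. With $y_i=1/x_i$ we have
$$f=x_0\cdots x_4\textstyle\sum_i(y_iy_{i+1}+\varepsilon\,y_iy_{i+2}).$$
The Hessian of this quadratic form is circulant, with eigenvalues $2\cos\frac{2\pi j}5+2\varepsilon\cos\frac{4\pi j}5\ne0$. So $Z$ is smooth where no coordinate vanishes. After rescaling the variables, each section $Z\cap\{x_i=0\}$ is the Cayley cubic surface, which is singular only at the coordinate points. Hence $\Si$ consists of the five coordinate points.

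In the chart $x_0=1$, the Hessian at the origin is
$$\begin{pmatrix}0&1&\varepsilon&1\\1&0&\varepsilon&\varepsilon\\\varepsilon&\varepsilon&0&1\\1&\varepsilon&1&0\end{pmatrix}.$$
Its upper left $3\times3$ minor is $2\varepsilon^2$, and its kernel is spanned by $(\varepsilon^2,1,1,\varepsilon^2)$. The cubic part of $f|_{x_0=1}$ takes the value $4\varepsilon^2\ne0$ on this vector. So the point has type $A_2$, and by cyclic symmetry so do the other four. Thus $\tau_Z=10$ and $\R_Z=\{1,\tfrac{11}6,\tfrac{13}6\}$.

The flow of a linear vector field annihilating $f$ fixes the five singular points. The field is therefore diagonal, and any three of its five eigenvalues sum to zero. So it vanishes, and \eqref{2} holds. We obtain
$$\R_f=\bigl\{1,\tfrac53,\tfrac{11}6,\tfrac{13}6,\tfrac73\bigr\},$$
whereas the right side of \eqref{1} contains $2$.

\section{Example II}\label{S11}
Let
$$f=x_1^{d-1}x_2+x_2^{d-1}x_3+\dots+x_{n-1}^{d-1}x_n.$$
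The only singular point of $Z$ is $[0:\dots:0:1]$, and it is weighted homogeneous. The field $\xi=\sum_i(1-d)^{i-1}x_i\dd_{x_i}$ satisfies (VF) with $r=n$. Hence $\R_f=\R_Z$ for $n$ odd, and $\R_f=\R_Z\cup\{\tfrac n2\}$ for $n$ even.

The polynomials $x^4y^6+z^{10}$ and $z(x^4y^6+z^{10})$ of \cite[Remark 8.6]{Sa2} satisfy (VF) with $\xi=3x\dd_x-2y\dd_y$, which has rank $2$. For both we get
$$\R_f=\tfrac1d\bigl(\Z\cap[d+1,2d-1]\bigr)\cup\R_Z.$$
The same formula applies to $x^5+y^4z$ and $x^4y^2z+z^7$, and agrees with the computer calculations in \cite[Examples I and IV]{Sa2}.

\section{Example III}\label{S12}
Let $f=x^5+x^3y^2+y^4z$. By \cite[Example III]{Sa2}, the unique singular point of $Z$ is not quasihomogeneous, and $\tfrac35\notin\R_f$. A linear vector field annihilating $f$ is tangent to the singular line of $f^{-1}(0)$. If it were nonzero on that line, $u$ would be a unit in \eqref{2.1}, giving $h\in(\dd h)$. So (VF) fails, and yet \eqref{1} is false. Thus Theorem~\ref{T2}(i), unlike Theorem~\ref{T3}, does not hold under (IS) alone.

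\end{document}
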